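# The Specht property for all abelian group gradings on the Lie algebra of upper triangular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez Correa and Koshlukov proved that the canonically graded Lie algebra $UT_n(F)^{(-)}$ has the Specht property when $F$ is infinite of characteristic $0$ or $p\ge n$. We decide the Specht property for every $n$, every field and every abelian group grading. It fails exactly when $F$ is infinite and $0<\operatorname{char}F\le m$, where $m$ is an explicit invariant of the grading. We also show that the graded identities of every elementary grading are finitely based.

## 1. Introduction

Let $F$ be a field and $G$ a finite abelian group, written additively. Infinite groups are covered by Remark 5.1. Let $\mathcal F$ be the free Lie algebra on the variables $x_j^{(g)}$ ($g\in G$, $j\in\mathbb N$), graded by $\deg x_j^{(g)}=g$. The ordinary degree of a Lie polynomial is called its *length*.

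A *T-ideal* is a graded ideal of $\mathcal F$ stable under all graded endomorphisms. A graded Lie algebra $K$ has the *Specht property* if every T-ideal containing its ideal $\operatorname{Id}(K)$ of graded identities is finitely generated as a T-ideal.

Commutators are left-normed, and $\operatorname{ad}x$ is the map $u\mapsto[u,x]$. We write $K'=[K,K]$ and $\gamma_k(K)$ for the terms of the lower central series. Throughout, $L=UT_n(F)^{(-)}$ with $n\ge2$. Its diagonal subalgebra is $D$, its centre is $F\mathbf 1$, and $\mathfrak n=L'$.

### Previous results

* Martinez Correa and Koshlukov [MK] treated the canonical $\mathbb Z_n$-grading, $\deg e_{ij}=j-i$, over infinite fields. They proved the Specht property in characteristic $0$ and $p\ge n$, and disproved it for $n=3$, $p=2$. A finite basis of identities for this grading was found in [KY1].
* Martinez Correa and Yasumura [MY] treated the other elementary gradings for $n=3$. They found bases of identities over every field and studied the Specht property over infinite fields. It holds in characteristic different from $2$, and there is a further counterexample in characteristic $2$.
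* Without gradings, Krasilnikov [K1, K2] proved the Specht property for Lie algebras over infinite fields whose derived algebra is nilpotent, of class less than $p$ in characteristic $p>0$. Vaughan-Lee [V] and Drensky [D1] gave counterexamples in positive characteristic. Bahturin and Olshanskii [BO] settled finite Lie algebras.
* Finite graded *associative* algebras were recently settled by Bahturin, Martinez Correa and Diniz [BMD].

The papers [MK] and [MY] are the results on the Specht property of graded $UT_n^{(-)}$ recorded in the 2026 survey [D2], and we know of no stronger ones.

### New results

Give $L$ an arbitrary $G$-grading and put
$$H=\operatorname{Supp}\bigl(L/(\mathfrak n+F\mathbf 1)\bigr).$$
This is a subgroup of order at most $2$ (Lemma 2.2). Consider the nonzero commutators $[v_1,\dots,v_k]$, $k\geq 1$, of homogeneous elements of $\mathfrak n$. Let $m(L)$ be the largest number of entries of such a commutator whose degrees lie in one coset of $H$.

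The grading is *elementary* if all $e_{ij}$ are homogeneous and $\deg e_{ii}=0$. In that case $H=0$, and $m(L)$ is the largest number of matrix units $e_{i_1j_1},\dots,e_{i_mj_m}$ of equal degree with $i_1<j_1\le i_2<j_2\le\dots\le i_m<j_m$.

**Theorem A.** *For any field $F$ and any $G$-grading, $L$ fails to have the Specht property if and only if $F$ is infinite and $0<\operatorname{char}F\le m(L)$. In that case there is an infinite set of graded identities that is independent modulo $\operatorname{Id}(L)$, so the variety generated by $L$ has at least $2^{\aleph_0}$ subvarieties.*

The canonical grading has $m(L)=n-1$, which gives the following.

**Corollary.** *The canonically graded algebra $UT_n(F)^{(-)}$ has the Specht property if and only if $F$ is finite, or $\operatorname{char}F=0$, or $\operatorname{char}F\ge n$.*

Since always $m(L)\le n-1$, the positive theorem of [MK] extends to every grading. The threshold can also be much lower. If the degrees of the $e_{i,i+1}$ form a basis of $\mathbb Z_2^{n-1}$, then $m(L)=1$ and the Specht property holds over every field. We claim no novelty for the trivial grading.

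The positive half of Theorem A follows from two general theorems.

**Theorem B.** *Let $K$ be a $G$-graded Lie algebra, of any dimension, over any field. Let $H$ be a subgroup of $G$, and suppose that the ideal*
$$N(K)=K'+\sum_{g\notin H}K_g$$
*is nilpotent. If $\operatorname{char}F=p>0$, suppose also that a commutator of homogeneous elements of $N(K)$ vanishes whenever $p$ of its entries have degrees in one coset of $H$. Then $K$ has the Specht property.*

The case $H=G$ is the graded form of Krasilnikov's theorem.

**Theorem C.** *Over a finite field, a finite-dimensional $G$-graded Lie algebra with nilpotent derived algebra generates a variety with finitely many subvarieties, all finitely based.*

For elementary gradings, $L$ itself is finitely based even when the Specht property fails.

**Theorem D.** *If $F$ is infinite and the grading is elementary, then $\operatorname{Id}(L)$ is generated by finitely many identities of length at most $2n$.*

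The bound $2n$ is attained by the trivial grading (see [D2, §4.3]). For gradings with $H\neq0$ that fail the Specht property, we do not decide whether $\operatorname{Id}(L)$ itself is finitely based.

**Sources of ideas.** Section 3 combines the Higman–Cohen method [H, C] with Krasilnikov's idea of regarding identities as a module over symmetric polynomials. Section 4 generalizes the positive-characteristic phenomenon found in [V, D1, MK]. Section 5 follows the strategy of bounding the number of generators used in [OP, BO]. Lemma 2.2 is a weak form of the classification of gradings by Koshlukov and Yasumura [KY2], and we include a proof.

## 2. Gradings on $L$

We use the following standard fact [J, Ch. II, §4].

**(Z)** If a nilpotent Lie algebra $C$ acts on a finite-dimensional space, the primary components of each $x\in C$ are $C$-submodules. In particular, so are its two Fitting components.

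**Lemma 2.1.** *If $K$ is a finite-dimensional graded Lie algebra and $K'$ is nilpotent, then $K=C+K'$ for some graded nilpotent subalgebra $C$.*

*Proof.* Take a minimal graded subalgebra $C$ with $K=C+K'$. For homogeneous $x\in C$, the Fitting null component of $\operatorname{ad}x$ on $C$ is a graded subalgebra, and the other component lies in $K'$. By minimality, $\operatorname{ad}x$ is nilpotent on $C$. On each factor of the series $C\supseteq C'\supseteq\gamma_2(C')\supseteq\cdots$, the space $\operatorname{ad}C$ is therefore spanned by commuting nilpotent operators. Hence $C$ is nilpotent. ∎

An *interval* is a nonempty set $J=\{i,\dots,j-1\}\subseteq\{1,\dots,n-1\}$. Put $e_J=e_{ij}$. For any $T\subseteq\{1,\dots,n-1\}$ put $T^*=\{n-i:i\in T\}$. For $t\in D$ define
$$\alpha_i(t)=t_{i+1,i+1}-t_{ii},\qquad \alpha_J=\sum_{i\in J}\alpha_i .$$
Then $[e_J,t]=\alpha_J(t)e_J$. The $\alpha_i$ form a basis of $(D/F\mathbf 1)^*$, so the weights $\alpha_J$ are distinct and nonzero. Let
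$$D^\pm=\{t\in D:\alpha_{n-i}(t)=\pm\alpha_i(t)\text{ for all }i\}.$$

**Lemma 2.2.** *The set $H$ is a subgroup of order at most $2$. After conjugation by an upper triangular matrix, $D$ is graded, and each $e_J$ lies in $\bigoplus_{g\in\delta(J)}L_g$ for some coset $\delta(J)\in G/H$. Moreover, one of the following holds.*

**(I)** *$H=0$ and $D=D_0+F\mathbf 1$.*

**(II)** *$|H|=2$, $\operatorname{char}F\ne2$ and $D^+=D_0+F\mathbf 1$. For every $J$ we have $\delta(J^*)=\delta(J)$, and $Fe_J+Fe_{J^*}$ is graded. If $J\ne J^*$, then for each $g\in\delta(J)$ its component of degree $g$ is spanned by a vector $e_J+\kappa e_{J^*}$ with $\kappa\ne0$.*

*Proof.* Take $C\subseteq L$ from Lemma 2.1. The composition factors of the $C$-module $F^n$ have the pairwise distinct characters $x\mapsto x_{ii}$. By (Z), $F^n$ is a direct sum of $C$-stable lines, and each member of the standard flag is a sum of some of them. So an upper triangular matrix conjugates $C$ into $D$. Comparing dimensions, we may assume $C=D$.

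The action on $\mathfrak n/\mathfrak n'$ identifies $D/F\mathbf 1$ with the associative algebra $E\cong F^{n-1}$ of diagonal operators. This is a graded subalgebra of $\operatorname{End}(\mathfrak n/\mathfrak n')$ with support $H$, and its unit has degree $0$. Let $\pi_g:E\to E_g$ be the projections, and let $\omega$ reverse the coordinates of $E$.

Consider the $F[G]$-linear automorphism $\rho$ of $L\otimes F[G]$ given by $x\otimes1\mapsto x\otimes g$ for $x\in L_g$. By conjugation it induces the algebra automorphism $\sum_g\pi_g\otimes g$ of $E\otimes F[G]$.

The ring $F[G]$ is a product of local rings $\mathcal O$. Over each of them, this automorphism permutes the primitive idempotents of $\mathcal O^{n-1}$. Hence $\rho$ permutes the modules $\mathcal Oe_{i,i+1}$, modulo $\mathfrak n'\otimes\mathcal O$, in the same way. Now $[e_{i,i+1},e_{j,j+1}]\notin\gamma_3(\mathfrak n)$ exactly when $|i-j|=1$, so the permutation is the identity or the reversal. Consequently
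$$\sum_g\pi_g\otimes g=1\otimes r+\omega\otimes(1-r)$$
for some $r\in F[G]$, and every $\pi_g$ is an idempotent of $F+F\omega$.

The only possible idempotents are $0$, $1$ and, in characteristic different from $2$, $(1\pm\omega)/2$. Since $\pi_0$ fixes the unit, there are two cases. Either $\pi_0=1$, which gives (I), or $\pi_0=(1+\omega)/2$ and $\pi_h=(1-\omega)/2\ne0$ for one $h\ne0$. In the second case $0\ne E_hE_h\subseteq E_0$ gives $2h=0$. Also $D^+=D_0+F\mathbf 1$ and $D^-=D_h+F\mathbf 1$.

In both cases $\operatorname{ad}D$ preserves $\mathfrak n_c=\bigoplus_{g\in c}\mathfrak n_g$ for each $c\in G/H$. As the weights are distinct, each $e_J$ lies in some $\mathfrak n_c$.

In the second case write $c=\{g,g+h\}$, and let $\theta$ act as $1$ on $\mathfrak n_g$ and as $-1$ on $\mathfrak n_{g+h}$. Then $\theta$ commutes with $\operatorname{ad}D^+$ and anticommutes with $\operatorname{ad}D^-$. So for $e_J\in\mathfrak n_c$, the vector $\theta e_J$ has weight $\alpha_{J^*}$ and is a nonzero multiple of $e_{J^*}$. The remaining assertions of (II) follow. ∎

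A commutator of elements $e_J$ can be nonzero only if the intervals are pairwise disjoint. Conversely, disjoint intervals together with the gaps between them, read from left to right, give a nonzero commutator. By multilinearity,
$$m(L)=\text{the largest number of pairwise disjoint intervals with the same value of }\delta.\tag{1}$$

## 3. Proof of Theorem B

In this section $H$ is the subgroup in Theorem B. Let $Y$ be the set of variables with degree in $H$, and $Z$ the set of all other variables. The commutative polynomial ring $A=F[Y]$ is $H$-graded. Let $\Omega$ be the monoid of strictly increasing maps $\mathbb N\to\mathbb N$, acting on the lower indices of the variables.

For fixed $k$ put $R=A^{\otimes k}$ and $R_0=A_0^{\otimes k}$. Let $P_d$ be the free $R$-module with basis $b_{\mathbf j}$, $\mathbf j\in\mathbb N^d$. The monoid $\Omega$ acts on both the coefficients and the indices $\mathbf j$.

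**Lemma 3.1.** *Let $\Gamma\le S_k$ have order invertible in $F$, and let $B=R_0^\Gamma$. Then $P_d$ has the ascending chain condition (ACC) on $\Omega$-stable $B$-submodules.*

*Proof.* *Step 1: $R$-submodules (Cohen's argument).* Write $R=F[\xi_{ij}:1\le i\le e,\ j\in\mathbb N]$, where $e=k|H|$. Order the monomials $\xi^ab_{\mathbf j}$ lexicographically, first by $\mathbf j$ and then by $a$, with variables of larger $(j,i)$ more significant. This is a well-order, preserved by $\Omega$ and by multiplication by monomials.

Encode a monomial as the finite word whose $j$-th letter is
$$\bigl((a_{1j},\dots,a_{ej}),\ \{s:j_s=j\}\bigr),$$
where $j$ runs up to the largest index that occurs. Compare letters componentwise in the first coordinate and by equality in the second. The letters are well-quasi-ordered, so by Higman's lemma [H] the words are well-quasi-ordered under embedding. Thus every infinite sequence of monomials has terms $u_i,u_j$ with $i<j$ such that $u_j$ is a multiple of $\sigma u_i$ for some $\sigma\in\Omega$.

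Suppose $U_1\subsetneq U_2\subsetneq\cdots$ are $\Omega$-stable submodules. Choose $f_i\in U_{i+1}\setminus U_i$ with least leading monomial. For some $i<j$, the leading term of $f_j$ can be cancelled by a multiple of $\sigma f_i\in U_j$. This contradicts the choice of $f_j$.

*Step 2: $R_0$-submodules.* Grade $R$ and $P_d$ by the finite group $H^k$, with the basis in degree $0$. If $U$ is an $R_0$-submodule of one component $(P_d)_\chi$, then $RU\cap(P_d)_\chi=U$. By Step 1, each component has ACC on $\Omega$-stable $R_0$-submodules. So does every finite direct sum of components.

*Step 3: $B$-submodules.* Let $\Gamma$ act on $P_d$ through the coefficients. This action commutes with $\Omega$. Given an $\Omega$-stable $B$-submodule $U$, let $\widehat U\subseteq P_d^{|\Gamma|}$ be the $R_0$-submodule generated by the tuples $(\sigma u)_{\sigma\in\Gamma}$, $u\in U$. It is $\Omega$-stable. The map
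$$(v_\sigma)_\sigma\longmapsto|\Gamma|^{-1}\sum_\sigma\sigma^{-1}v_\sigma$$
sends $r(\sigma u)_\sigma$ to $\bigl(|\Gamma|^{-1}\sum_\sigma\sigma^{-1}r\bigr)u$, so it maps $\widehat U$ onto $U$. Hence $U\mapsto\widehat U$ preserves strict inclusions, and Step 2 applies. ∎

Put $N=N(\mathcal F)$. It is the ideal generated by $Z$ and the commutators $[y,y']$ with $y,y'\in Y$. The quotient $\mathcal F/N$ is abelian with basis $Y$, so $M=N/N'$ is an $A$-module under the adjoint action. Decompose it by degrees as
$$M=\bigoplus_{c\in G/H}M_c .$$
The $A$-module $M_H$ is generated by the $[y,y']$. For $c\ne H$, the module $M_c$ is generated by the variables with degree in $c$.

**Lemma 3.2.** *Let $c\in G/H$ and $\lambda\in F$, and let $w=y_1\cdots y_r\in A_0$ be a monomial with $r\ge1$. Some graded endomorphism of $\mathcal F$ acts on $M_c$ as multiplication by $1+\lambda w$ and on the other summands as the identity.*

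*Proof.* Send $x$ to $x+\lambda[x,y_1,\dots,y_r]$ for every variable $x$ with degree in $c$, and fix the other variables. This endomorphism is the identity modulo $N$, so it is $A$-linear on $M$. It therefore suffices to check the claim on generators.

The only case that is not immediate is that of $[y,y']$ when $c=H$. Modulo $N'$, its image is
$$[y,y']+\lambda\bigl([y,y_1,y']-[y',y_1,y]\bigr)y_2\cdots y_r=[y,y'](1+\lambda w),$$
by the Jacobi identity. ∎

Call a subspace *stable* if all graded endomorphisms of $\mathcal F$ preserve it. On tensor products these act diagonally. Call $\mathbf c=(c_1,\dots,c_k)\in(G/H)^k$ *admissible* if no coset occurs $p$ or more times. In characteristic $0$ every $\mathbf c$ is admissible.

**Lemma 3.3.** *For admissible $\mathbf c$, the space $M_{\mathbf c}=M_{c_1}\otimes\dots\otimes M_{c_k}$ has ACC on stable subspaces.*

*Proof.* Put $T_c=\{i:c_i=c\}$ and $\Gamma=\prod_c\operatorname{Sym}(T_c)$. The order of $\Gamma$ is invertible in $F$. Write $w^{(i)}\in R$ for $w$ placed in the $i$-th tensor factor.

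The endomorphism of Lemma 3.2 acts on $M_{\mathbf c}$ as $\prod_{i\in T_c}(1+\lambda w^{(i)})$. This is a polynomial in $\lambda$ of degree $|T_c|<|F|$. By interpolation, every stable subspace is closed under multiplication by $\sum_{i\in T_c}w^{(i)}$.

These sums generate the unital algebra $B=R_0^\Gamma$. To see this, fix $c$ and put
$$\Sigma(w_1,\dots,w_r)=\sum w_1^{(i_1)}\cdots w_r^{(i_r)},$$
summed over distinct $i_1,\dots,i_r\in T_c$. Since $|T_c|!$ is invertible, such elements span the symmetric tensors in $A_0^{\otimes T_c}$. They are generated by the $\Sigma(w)$, by induction on $r$ and the formula
$$\Sigma(w_1,\dots,w_r)=\Sigma(w_1,\dots,w_{r-1})\Sigma(w_r)-\sum_{j<r}\Sigma(w_1,\dots,w_jw_r,\dots,w_{r-1}).$$

Thus stable subspaces are $\Omega$-stable $B$-submodules. The $R$-module $M_{\mathbf c}$ is generated by tensor products of elements $z\in Z$ and $[y,y']$. Once the degrees of the variables are fixed, these generators are indexed by $\mathbb N^d$ for some $d\le2k$. So $M_{\mathbf c}$ is an $\Omega$-equivariant quotient of a finite direct sum of modules $P_d$, and Lemma 3.1 applies. ∎

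*Proof of Theorem B.* Choose $\ell\ge1$ with $\gamma_{\ell+1}(N(K))=0$. Let $I_0$ be the T-ideal generated by the commutators $[u_1,\dots,u_k]$ of homogeneous elements of $N$ for which either $k=\ell+1$, or $k\le\ell$ and the sequence of cosets is not admissible. By hypothesis, $I_0\subseteq\operatorname{Id}(K)$.

By multilinearity, it suffices to take each $u_i$ to be a variable from $Z$ or a commutator of two variables, with all variables distinct. Hence $I_0$ is finitely generated.

Consider the series
$$\mathcal F\supseteq N\supseteq\gamma_2(N)+I_0\supseteq\dots\supseteq\gamma_{\ell+1}(N)+I_0=I_0 .$$
The first factor has only finitely many stable subspaces, namely the sums of its homogeneous components. By the commutator map, every other factor is an equivariant quotient of a finite direct sum of spaces $M_{\mathbf c}$ with $\mathbf c$ admissible. By Lemma 3.3, the T-ideals containing $I_0$ satisfy ACC. Since $I_0$ is finitely generated, so are all of them. ∎

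## 4. Infinite independent systems

In this section $F$ is infinite of characteristic $p$ with $0<p\le m(L)$. The grading is normalized as in Lemma 2.2.

### 4.1. A configuration in $L$

**Lemma 4.1.** *There exist $g\in G$, $t\in D_0$ and graded $D$-submodules $U_1,\dots,U_b,V$ of $\mathfrak n$ with the following properties.*

**(a)** *$\operatorname{ad}t$ is the identity on each $U_j$ and is zero on $V$.*

**(b)** *Each $U_j$ is supported in $g+H$, and $(U_j)_g=Fu_j$ is one-dimensional. The support of $V$ is disjoint from $g+H$.*

**(c)** *Put $u=u_1+\dots+u_b$. There is a nonzero commutator with $k\ge p$ entries, of which $p$ have the form $[u,d_1,\dots,d_i]$ with $i\ge0$, and the others have the form $[v,d]$. Here $v\in V$ and $d,d_1,\dots,d_i\in D$ are homogeneous and may vary from entry to entry.*

*Proof.* By (1), there is a coset $c$ admitting $p$ disjoint intervals $J$ with $\delta(J)=c$. Call intervals with $\delta(J)=c$ *$c$-intervals*.

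We use the classical greedy argument for piercing intervals. Let $J_1$ be a $c$-interval with least right endpoint. Let $J_{i+1}$ have least right endpoint among the $c$-intervals lying entirely to the right of $J_i$. Continue as long as possible, obtaining $J_1,\dots,J_{m'}$, and let $T$ be the set of their right endpoints.

Every $c$-interval $J$ meets $T$. Indeed, there is a least $i$ such that $J$ is not entirely to the right of $J_i$, and then $\min J\le\max J_i\le\max J$. In particular $m'\ge p$.

In case (II), the set $T^*$ also meets every $c$-interval. Since it has $m'$ elements, it has exactly one point in each $J_i$ and no other points. By Lemma 2.2 we can choose $t\in D_0$ with
$$\alpha_i(t)=\chi_T(i)\ \text{ in case (I)},\qquad \alpha_i(t)=\tfrac12\bigl(\chi_T(i)+\chi_{T^*}(i)\bigr)\ \text{ in case (II)},$$
where $\chi$ denotes an indicator function. Then $\alpha_{J_i}(t)=1$ for all $i$.

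For $i<p$, call the set of points between $J_i$ and $J_{i+1}$ a *gap* if it is nonempty. A gap $J$ satisfies $\alpha_J(t)=0$. It misses $T$, so $\delta(J)\ne c$.

Put $U(J)=Fe_J$ in case (I) and $U(J)=Fe_J+Fe_{J^*}$ in case (II). Let $U_1,\dots,U_b$ be the distinct spaces among $U(J_1),\dots,U(J_p)$. Let $V$ be the sum of the $U(J)$ over all gaps. Then (a) holds, because in case (II) we have $\alpha_{J^*}(t)=\alpha_J(t)$.

Any two intervals fixed by $*$ intersect, so at most one of $J_1,\dots,J_p$ is fixed by $*$. If we are in case (II) and there is such a $J_i$, put $g=\deg e_{J_i}$. Otherwise choose any $g\in c$. Lemma 2.2 gives (b), and shows that $u$ has a nonzero coefficient at each of $e_{J_1},\dots,e_{J_p}$.

The weights are distinct, so the $D$-submodule generated by $u$ contains $e_{J_1},\dots,e_{J_p}$. They are nonzero, so $V=[V,D]$. Take the commutator of the $e_J$, from left to right, over $J_1,\dots,J_p$ and the gaps. It is nonzero, and expanding it multilinearly gives (c). ∎

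### 4.2. The identities

Start with the commutator in (c). Replace all $p$ occurrences of $u$ by the *same* commutator $[x,y]$, where $\deg x=g$ and $\deg y=0$. Replace every occurrence of an element $d_i$, $v$ or $d$ by a new variable of the same degree. Finally, in one of the $p$ entries, replace $[x,y]$ by $[x,y,y_1,\dots,y_s]$, where the $y_i$ are new variables of degree $0$. Call the result $f_s$.

The variables following $[x,y]$ within the $p$ entries are the *tail variables*. There are $s+l$ of them, with $l$ independent of $s$. The other $k-p$ entries are the *gap entries*.

**Proposition 4.2.** *There is an infinite set $S\subseteq\mathbb N$ such that no $f_s$ with $s\in S$ follows from $\operatorname{Id}(L)$ and the $f_{s'}$ with $s'\in S\setminus\{s\}$.*

*Proof.* **Step 1: a test algebra.** Let $R=F[a_0,a_1,\dots]$, and let $R_1$ be its space of linear forms. Put
$$\Lambda=R[\varepsilon,\zeta_1,\dots,\zeta_b,\eta],\qquad \mathfrak a=(\zeta_1,\dots,\zeta_b,\eta)\subset\Lambda .$$
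Regard $\Lambda L=\Lambda\otimes L$ as a graded Lie algebra over $F$, with $\Lambda$ in degree $0$. It satisfies $\operatorname{Id}(L)$ because $F$ is infinite. Put $\tilde u=\sum_j\zeta_ju_j$ and
$$K_D=R_1t+\varepsilon D,\qquad K_U=R\tilde u+\sum_j\varepsilon\zeta_jR[\varepsilon]U_j,\qquad K_V=\eta F[\varepsilon]V .$$
The space $K_D$ is abelian, and by (a) both $K_U$ and $K_V$ are $K_D$-modules. Hence
$$K=K_D\oplus K_U\oplus K_V\oplus\mathfrak a^2L$$
is a graded $F$-subalgebra, with $K'\subseteq K_U\oplus K_V\oplus\mathfrak a^2L$.

**Step 2: the values of $f_s$.** Evaluate $f_s$ in $K$. Each of its $k$ entries lies in $\mathfrak aL$, so the value lies in $\mathfrak a^kL$. Modulo $\mathfrak a^{k+1}L$, the value depends only on the entries modulo $\mathfrak a^2L$. Working modulo $\mathfrak a^2L$ and using (b), we have three facts.

* The value of $[x,y]$ is $\sum_j\rho_j\zeta_ju_j$, where the $\rho_j\in R[\varepsilon]$ are all congruent modulo $\varepsilon$ to one element $\rho\in R$.
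* Each gap entry lies in $K_V$.
* Each tail variable may be replaced by its component in $K_D$.

After these reductions, putting $\tilde u$ in place of $[x,y]$ gives $\eta^{k-p}\Psi(\zeta_1,\dots,\zeta_b)$, where $\Psi$ is a form of degree $p$ with coefficients in $R[\varepsilon]L$. The actual value of $f_s$ is congruent modulo $\mathfrak a^{k+1}L$ to $\eta^{k-p}\Psi(\rho_1\zeta_1,\dots,\rho_b\zeta_b)$.

Consider one particular evaluation. Put $y_i=a_it$, and substitute $\varepsilon d_i$, $\eta v$, $\varepsilon d$ for the variables that replaced $d_i$, $v$, $d$. Then
$$\Psi=a_1\cdots a_s\,\varepsilon^{l+k-p}\,\Psi_0,\tag{2}$$
where $\Psi_0$ has coefficients in $L$ and does not depend on $s$. By (c), $\Psi_0(1,\dots,1)\ne0$. Fix a monomial $\zeta^\mu$ occurring in $\Psi_0$.

Let $\pi:\Lambda L\to R[\varepsilon]L$ extract the coefficient of $\zeta^\mu\eta^{k-p}$. For an arbitrary evaluation, let $q$ be the coefficient of $\zeta^\mu$ in $\Psi$. Then
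$$\pi(f_s)=\rho_1^{\mu_1}\cdots\rho_b^{\mu_b}\,q,\qquad \rho_1^{\mu_1}\cdots\rho_b^{\mu_b}\equiv\rho^p\pmod\varepsilon .\tag{3}$$
The element $q$ does not depend on the values of $x$ and $y$. By (a), $[q,t]=pq=0$.

Also, $q$ is $F$-multilinear in the tail variables. So it is a linear combination of *basic* elements $q$, those in which every tail variable has a value of the form $a_it$ or $\varepsilon d$. If $\nu$ tail variables have values of the second form, then
$$q=a_{i_1}\cdots a_{i_{s+l-\nu}}\,\varepsilon^\nu q',\qquad q'\in F[\varepsilon]L,\tag{4}$$
and $q'$ does not depend on the indices $i_1,i_2,\dots$.

Let $r_s$ be the largest integer such that $\varepsilon^{r_s}$ divides $q$ for every evaluation of $f_s$. By (2), $0\le r_s\le l+k-p$. So $r_s$ takes a constant value $r$ on some infinite set $S$. Thin out $S$ so that its elements exceed $r$ and any two of them differ by more than $r$.

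**Step 3: a chain of ideals.** For $j\ge0$, let $W_j\subseteq R$ be spanned by the products $\mathbf m^p\mathbf m'$, where $\mathbf m$ and $\mathbf m'$ are monomials and $\mathbf m'$ has total degree at most $j$. Define
$$X_j=\bigl\{w\in\mathfrak a^kL:\ [\pi(w),t]=0,\ \ \pi(w)\in\varepsilon^rW_jL+\varepsilon^{r+1}R[\varepsilon]L\bigr\}.$$
Since $k\ge2$, we have $X_j\subseteq K$. Let $w\in X_j$. If $z\in R_1t+\mathfrak aL$, then $\pi([w,z])=0$. If $d\in D$, then $\pi([w,\varepsilon d])=\varepsilon[\pi(w),d]$, which is divisible by $\varepsilon^{r+1}$ and commutes with $t$. Hence $X_j$ is an ideal of $K$.

Let $s\in S$. In characteristic $p$ we have $\rho^p\in W_0$ for every $\rho\in R$. So (3) and (4) show that *every value of $f_s$ on $K$ lies in $X_{s+l}$.*

On the other hand, some basic $q$ is not divisible by $\varepsilon^{r+1}$, and for this $q$ we have $\nu\le r$. Change its indices in (4) to $1,2,\dots,s+l-\nu$, and take $x=\tilde u$, $y=a_0t$. Then
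$$\pi(f_s)=a_0^p\,a_1\cdots a_{s+l-\nu}\,\varepsilon^\nu q' .$$
The coefficient of $\varepsilon^r$ here is nonzero, and the displayed monomial in the $a_i$ is not in $W_{s+l-r-1}$. So *some value of $f_s$ lies outside $X_{s+l-r-1}$.*

**Step 4: independence.** If $s'\in S$ and $s'<s$, then $X_{s'+l}\subseteq X_{s+l-r-1}$. Thus all consequences of $\operatorname{Id}(L)$ and of these $f_{s'}$ take their values on $K$ in $X_{s+l-r-1}$. By Step 3, $f_s$ is not such a consequence.

Over an infinite field, T-ideals are graded by length. The consequences of the $f_{s'}$ with $s'>s$ have no component of the length of $f_s$. Adding them therefore does not make $f_s$ a consequence. ∎

## 5. Finite fields and the proof of Theorem A

*Proof of Theorem C.* Let $\mathfrak g$ be the given algebra, with $\dim\mathfrak g=d$ and $\gamma_{\ell+1}(\mathfrak g')=0$. The adjoint operators commute on each factor of $\mathfrak g\supseteq\mathfrak g'\supseteq\gamma_2(\mathfrak g')\supseteq\cdots$. They are therefore simultaneously triangularizable over a finite extension $\mathbb F_Q$ of $F$. Put $e=[\mathbb F_Q:F]$.

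The operators $\psi(x)=(\operatorname{ad}x)^Q-\operatorname{ad}x$ are strictly triangular. So $\mathfrak g$ belongs to the class $\mathfrak V$ of graded algebras $K$ satisfying
$$\gamma_{\ell+1}(K')=0,\qquad \psi(x_1)\cdots\psi(x_d)=0\quad\text{for all }x_1,\dots,x_d\in K .$$
Writing each element as a sum of $|G|$ homogeneous ones shows that $\mathfrak V$ is a finitely based graded variety.

This variety is locally finite. If $K\in\mathfrak V$ has finitely many generators $x_i$, then $K'/K''$ is a finitely generated module over the commutative algebra generated by the operators $\operatorname{ad}x_i$ on it. That algebra is finite because $\psi(x_i)^d=0$. Hence the nilpotent algebra $K'$ is finite, and so is $K$.

We need two observations.

**(i)** *In a finite $K\in\mathfrak V$, the ad-nilpotent elements form an ideal $\mathfrak m(K)$ with $\gamma_{\ell d+2}(\mathfrak m(K))=0$.*

All eigenvalues of adjoint operators lie in $\mathbb F_Q$, so $\operatorname{ad}K$ is triangularizable over $\mathbb F_Q$ as above. Hence $\mathfrak m(K)$ is a subspace containing $K'$, and so an ideal. For $x\in\mathfrak m(K)$, the operator $\operatorname{ad}x$ is $\psi(x)$ times a polynomial in $\operatorname{ad}x$. A product of $d$ such operators therefore kills each of the $\ell$ factors $\gamma_i(K')/\gamma_{i+1}(K')$, on which all adjoint operators commute. This proves (i).

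**(ii)** *Suppose a polynomial $f$ takes a nonzero value, and its arguments are written as sums. Mark some summands that lie in an ideal $\mathfrak b$ with $\gamma_{j+1}(\mathfrak b)=0$. Then all but at most $j$ marked summands can be deleted while keeping the value nonzero.*

Expand the value as $\sum_Tv_T$, where $v_T$ collects the monomials involving exactly the set $T$ of marked summands. Then $v_T=0$ for $|T|>j$. Keep a minimal set $T$ with $v_T\ne0$. The new value is $v_T$, which proves (ii).

Put $r=\ell+|G|\ell e+\ell d+1$. We claim that *if $f$ is not an identity of $K\in\mathfrak V$, then $f$ fails on a subalgebra generated by at most $r$ homogeneous elements.*

We may assume that $K$ is finite. Write $K=C+K'$ as in Lemma 2.1, and decompose $K'$ into indecomposable graded $C$-submodules $P_i$. The Fitting components of a homogeneous operator are graded. So by (Z), each homogeneous element of $C$ acts on each $P_i$ either nilpotently or invertibly.

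Take a nonzero value of $f$. Write each argument as a sum of elements of $C$ and of the $P_i$, all of the same degree as that argument. By (ii), we may keep at most $\ell$ summands from $K'$. Say they lie in $P_1,\dots,P_b$ with $b\le\ell$. Let $K_1$ be the subalgebra generated by $C,P_1,\dots,P_b$.

For $i\le b$, let $\lambda_i:C\to\mathbb F_Q$ be one diagonal entry in a triangular form of the action of $C$ on $P_i$. The subspace
$$C_g^0=C_g\cap\bigcap_{i\le b}\ker\lambda_i$$
has codimension at most $\ell e$ in $C_g$. An element of $C_g^0$ is not invertible on any of $P_1,\dots,P_b$, so it acts nilpotently on them. It also acts nilpotently on $C$. By the Leibniz rule it lies in $\mathfrak m(K_1)$.

Choose complements $C_g=C_g^0\oplus C_g^1$, and split the $C$-parts of the arguments accordingly. By (i) and (ii), we may keep at most $\ell d+1$ summands from the spaces $C_g^0$. Since $\sum_g\dim C_g^1\le|G|\ell e$, all the arguments now lie in the span of at most $r$ homogeneous elements. This proves the claim.

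By the claim, every subvariety of $\mathfrak V$ is determined by its algebras with at most $r$ homogeneous generators. By local finiteness, $\mathfrak V$ contains only finitely many such algebras up to isomorphism. So $\mathfrak V$ has finitely many subvarieties. As $\mathfrak V$ is finitely based, so is each of them. ∎

*Proof of Theorem A.* If $F$ is finite, Theorem C gives the Specht property.

Suppose $\operatorname{char}F=0$ or $\operatorname{char}F>m(L)$. Take $H$ as in the introduction. Then $N(L)\subseteq\mathfrak n\oplus F\mathbf 1$, so the hypotheses of Theorem B hold by the definition of $m(L)$.

In the remaining case Proposition 4.2 applies. Together with $\operatorname{Id}(L)$, distinct subsets of $\{f_s:s\in S\}$ generate distinct T-ideals, and the whole set generates a T-ideal that is not finitely generated. ∎

**Remark 5.1 (infinite groups).** For an infinite abelian group $G$, one works modulo the trivial identities $x^{(g)}=0$ with $g\notin\operatorname{Supp}L$. With this convention Theorem A still holds. Indeed, let $\Delta=\operatorname{Supp}L\cup\{0\}$. The finitely generated abelian group $\langle\Delta\rangle$ has a homomorphism onto a finite group that is injective on $\Delta+\Delta$. Passing to this quotient preserves the homogeneous components, $H$, $m(L)$, and the class of graded algebras supported in $\operatorname{Supp}L$.

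## 6. Proof of Theorem D

Use $N$ and $M$ from Section 3 with $H=0$, and write $y_j=x_j^{(0)}$. Every evaluation in $L$ maps $N$ into $\mathfrak n$. Evaluations in $D$ show that $\operatorname{Id}(L)\subseteq N$.

Let $B(g)$ be the Lie algebra with basis $\tau,v$, where $[v,\tau]=v$, $\deg\tau=0$ and $\deg v=g$. A graded homomorphism $\phi:\mathcal F\to B(g)$ defines a linear form $\bar\phi$ on $M$ by $\phi(u)=\bar\phi(u)v$ for $u\in N$.

**Lemma 6.1.** *The forms $\bar\phi$ separate the points of $M_g$.*

*Proof.* If $g\ne0$, then $M_g$ is spanned by the elements $zw$, where $z$ is a variable of degree $g$ and $w$ is a monomial in the $y_j$. With $\phi(z)=\beta_zv$ and $\phi(y_j)=\xi_j\tau$, we get $\bar\phi(zw)=\beta_zw(\xi)$. These polynomials are linearly independent.

If $g=0$, the Jacobi identity shows that $M_0$ is spanned by the elements $[y_i,y_j]w$, where $i>j$ and $w$ is a monomial in $y_j,y_{j+1},\dots$. With $\phi(y_j)=\xi_j\tau+\beta_jv$, their values are $(\beta_i\xi_j-\beta_j\xi_i)w(\xi)$. These are also linearly independent, since each monomial $\beta_i\xi_jw(\xi)$ occurs in only one of them.

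As $F$ is infinite, the lemma follows. ∎

Let $I_1$ be the T-ideal generated by the identities of $L$ of length at most $2n$. It is finitely generated, because after renaming variables its multihomogeneous generators lie in a finite-dimensional space.

Suppose $\Phi$ is a graded identity of $\mathfrak n$ of length at most $n$. Replace each of its variables of degree $0$ by a sum of commutators of pairs of new variables of opposite degrees. The result is an identity of $L$ of length at most $2n$. Since $N_0\subseteq\mathcal F'$, we conclude that
$$\Phi(u_1,\dots,u_r)\in I_1\quad\text{for all homogeneous }u_i\in N\text{ of the appropriate degrees.}\tag{5}$$
In particular $\gamma_n(N)\subseteq I_1$. It now suffices to prove that every $f\in\operatorname{Id}(L)\cap\gamma_k(N)$, with $1\le k<n$, lies in $I_1+\gamma_{k+1}(N)$.

Write $f\equiv\Phi(u_1,\dots,u_r)$ modulo $\gamma_{k+1}(N)$. Here the $u_i\in N$ are homogeneous and linearly independent modulo $N'$, and $\Phi$ is a combination of commutators of length $k$ in variables $x_i$ with $\deg x_i=\deg u_i$. In the free associative algebra, expand
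$$\Phi=\sum_{\mathbf i}c_{\mathbf i}\,x_{i_1}\cdots x_{i_k}.$$

Fix indices $j_0<\dots<j_k$ in $\{1,\dots,n\}$, and put $g_s=\deg e_{j_{s-1}j_s}$. Choose arbitrary graded homomorphisms $\phi_s:\mathcal F\to B(g_s)$ for $1\le s\le k$. For a variable $x$ with $\phi_s(x)=\xi_s\tau+\beta_sv$, define
$$\phi(x)=\sum_{s=1}^k(\xi_1+\dots+\xi_s)e_{j_sj_s}+\sum_{s=1}^k\beta_se_{j_{s-1}j_s}.$$
This is a graded evaluation in a copy of $UT_{k+1}^{(-)}$ inside $L$, so it kills $\gamma_{k+1}(N)$. The $(j_{s-1},j_s)$ entry of $\phi(u_i)$ is $\bar\phi_s(u_i)$, which vanishes unless $\deg u_i=g_s$. Taking the $(j_0,j_k)$ entry of $\phi(f)=0$ gives
$$\sum_{\mathbf i}c_{\mathbf i}\,\bar\phi_1(u_{i_1})\cdots\bar\phi_k(u_{i_k})=0 .$$
The $\phi_s$ were chosen independently of one another. By Lemma 6.1, $c_{\mathbf i}=0$ whenever $\deg u_{i_s}=g_s$ for all $s$.

This holds for every choice of $j_0<\dots<j_k$. Hence every associative monomial occurring in $\Phi$ vanishes under all graded evaluations in $\mathfrak n$, and $\Phi$ is an identity of $\mathfrak n$. By (5), $f\in I_1+\gamma_{k+1}(N)$, as required. ∎

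## References

[BMD] Yu. Bahturin, D. Martinez Correa, D. Diniz, *Finite basis property for finite graded algebras*, arXiv:2606.17206.

[BO] Yu. A. Bahturin, A. Yu. Olshanskii, *Identical relations in finite Lie rings*, Mat. Sb. 96(138) (1975), 543–559.

[C] D. E. Cohen, *On the laws of a metabelian variety*, J. Algebra 5 (1967), 267–273.

[D1] V. Drensky, *On identities in Lie algebras*, Algebra i Logika 13 (1974), 265–290.

[D2] V. Drensky, *Finite basis problem for varieties of algebraic systems*, arXiv:2602.18805.

[H] G. Higman, *Ordering by divisibility in abstract algebras*, Proc. London Math. Soc. (3) 2 (1952), 326–336.

[J] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[K1] A. N. Krasilnikov, *On the property of having a finite basis of some varieties of Lie algebras*, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1982), no. 2, 34–38.

[K2] A. N. Krasilnikov, *Identities of Lie algebras with nilpotent commutator ideal over a field of finite characteristic*, Mat. Zametki 51 (1992), no. 3, 47–52.

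[KY1] P. Koshlukov, F. Yukihide, *Elementary gradings on the Lie algebra $UT_n^{(-)}$*, J. Algebra 473 (2017), 66–79.

[KY2] P. Koshlukov, F. Y. Yasumura, *Gradings on the algebra of triangular matrices as a Lie algebra: revisited*, arXiv:2103.11977.

[MK] D. Martinez Correa, P. Koshlukov, *Specht property of varieties of graded Lie algebras*, Monatsh. Math. 202 (2023), 65–92; arXiv:2208.08550.

[MY] D. Martinez Correa, F. Y. Yasumura, *Graded polynomial identities and Specht property for the Lie algebra of upper triangular matrices of order 3*, arXiv:2412.13325.

[OP] S. Oates, M. B. Powell, *Identical relations in finite groups*, J. Algebra 1 (1964), 11–39.

[V] M. R. Vaughan-Lee, *Varieties of Lie algebras*, Quart. J. Math. Oxford (2) 21 (1970), 297–308.
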